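# The KPZ equation with piecewise flat initial conditions and the directed polymer with a kinked free end

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Kardar–Parisi–Zhang (KPZ) equation in dimension 1+1 started from a deterministic convex profile made of finitely many straight pieces. The kinks are at arbitrary positions, and the slope jumps at each of them by a multiple of 1/2 in natural units. We obtain the generating function of the height, at every point and every time, as an absolutely convergent series. It is the partition sum of a gas with one species of particles for each slope. The flat initial condition, solved by Le Doussal and Calabrese, is the case of one species. When the total slope jump is at most 1 the series is a Fredholm Pfaffian with an elementary kernel, which solves the wedges $|x|/4$ and $|x|/2$. The derivation is rigorous and does not use replicas. At large time the height at a shock converges to the maximum of independent GOE Tracy–Widom variables, and we compute the leading correction to this factorization.

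## 1 Introduction

### 1.1 Overview

The KPZ equation [1] describes the growth of a noisy interface. Its height is also the logarithm of the partition sum of a directed polymer (DP) in a random potential, with the initial profile acting as a weight on one end of the polymer. The law of the height at finite time is known for the droplet initial condition [2] and for Brownian initial conditions [3].

Calabrese and Le Doussal [4,5] treated the flat initial condition by the replica Bethe ansatz. They obtained a Fredholm Pfaffian which converges to the GOE Tracy–Widom distribution $F_1$. Rigorous counterparts for the asymmetric exclusion process are in [6]. In [5] they also introduced the wedge $h(x,0)=-w|x|$, for which they computed the one-string term and left the full solution open. Half-flat and mixed profiles were later analysed at large time [7].

At infinite time, general initial data are covered by the KPZ fixed point [8]. At a shock between flat regions one expects a product of GOE laws. This was proved for the totally asymmetric exclusion process by Ferrari and Nejjar [9], and related large time results for V-shaped solutions of the KPZ equation are due to Dunlap and Sorensen [10]. At finite time the list is much shorter. To our knowledge, the only deterministic profiles on the line with a published Fredholm determinant or Pfaffian solution are the droplet and the flat (possibly tilted) one.

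Here we solve the equation at all times for a family of deterministic profiles with arbitrarily many continuous parameters. The flat profile is its simplest member.

### 1.2 Quantities of interest, method and main results

We write $h=\ln Z$, where

$$\partial_tZ=\tfrac12\partial_x^2Z+\xi Z,\qquad Z(x,0)=e^{h_0(x)},\tag{1}$$

and $\xi$ is a unit space-time white noise. Lengths are those of [5] with $\bar c=1$, and the crossover parameter of [5] equals $t^{1/3}/2$. For any $k\ge0$ we take

$$h_0(x)=\max_{0\le j\le k}(\theta_jx+b_j),\qquad \theta_j=\theta_0+\frac j2,\qquad T_1\le\dots\le T_k,\tag{2}$$

where $T_j=2(b_{j-1}-b_j)$ are the positions of the kinks. Kinks may coincide. Hence (2) is the general convex piecewise linear function with finitely many slope jumps, all in $\frac12\mathbb N$. It includes the wedges with $w=-k/4$.

We compute $g(u)=\mathbb E\,e^{-uZ(x,t)}$ for $u>0$, which determines the law of $h(x,t)$. Define

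$$C_\sigma(p,q)=\frac{\Gamma(\sigma+p+q)\,\Gamma(\sigma-p-q)}{\Gamma(\sigma+p-q)\,\Gamma(\sigma-p+q)}.\tag{3}$$

In particular

$$C_0=\frac{p-q}{p+q}\frac{\sin\pi(p-q)}{\sin\pi(p+q)},\qquad C_{1/2}=\frac{\cos\pi(p-q)}{\cos\pi(p+q)},\qquad C_1=\frac{p+q}{p-q}\frac{\sin\pi(p-q)}{\sin\pi(p+q)}.\tag{4}$$

Fix $0<\varepsilon\le\frac1{32(k+1)}$ and let $\mathcal L_\varepsilon=\varepsilon+i\mathbb R$, oriented upwards. For weights $W_0,\dots,W_k$ on this line, set

$$\mathcal G[W_0,\dots,W_k]=\sum_{n\ge0}\frac1{n!}\sum_{j_1,\dots,j_n=0}^k\int_{\mathcal L_\varepsilon^n}\prod_{a=1}^n\frac{dp_a}{2\pi i}\,\Gamma(-2p_a)W_{j_a}(p_a)\prod_{a<b}C_{|j_a-j_b|/2}(p_a,p_b).\tag{5}$$

We call $j_a$ the species of particle $a$. **Our main result** is that for every profile (2), every $x$ and all $t,u>0$,

$$\boxed{\,g(u)=\mathcal G[W_0,\dots,W_k],\quad W_j(p)=e^{tp^3/3+2r_jp},\quad r_j=\ln 2u+b_j+\theta_jx+\frac{t\theta_j^2}2-\frac t{24}\,}\tag{6}$$

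and the series converges absolutely. The case $k=0$ is the problem of [4,5], and the new content is $k\ge1$.

For $k\le2$ we show that (6) is a Fredholm Pfaffian, Eq. (35). For the wedge $h_0=|x|/4$ it gives

$$\lim_{t\to\infty}{\rm Prob}\Big(h(2d\,t^{1/3},t)\le-\frac t{96}+\frac{t^{1/3}}2\varsigma\Big)=F_1(\varsigma-d)\,F_1(\varsigma+d).\tag{7}$$

The extension to $k$ colliding shocks, and the coupling of order $t^{-2/3}$ between the factors, are Eqs. (36) and (37).

We first prove the analogue of (6) for the semi-discrete polymer of O'Connell and Yor [11]. There a straight piece of the profile acts as a wall for a quantum Toda chain. A slope jump of 1/2 multiplies the eigenfunction by an exponential for which a Pieri rule is known, and this removes one kink. A reflection identity shows that one species can be removed from (5) with exactly the same coefficients. The same relation also determines the flat solution, so we can proceed by induction on $k$.

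The external inputs are [12,13,14,15], stated in Sections 3.1 and 6.1. Several ingredients have precedents. The link between point-to-line polymers and orthogonal Whittaker functions is due to Bisi and Zygouras; see also FitzGerald and Warren [16]. The sine ratio in (4) occurs in solutions of the half-space KPZ equation [17]. Gamma ratios like (3) occur in two-point formulas for polymers [18].

### 1.3 Organization of the paper

Section 2 defines the models. Section 3 removes a kink from the polymer, and Section 4 removes a species from the gas. Section 5 solves the semi-discrete model. Section 6 takes the continuum limit and gives two checks. Section 7 derives the Fredholm Pfaffian and Section 8 the large time limit. The estimates are in the appendices.

## 2 Models and boundary conditions

### 2.1 The continuum polymer

Let $\mathcal Z(y,t)$ solve (1) with initial condition $\delta(y)$. By linearity, and the invariance of the noise under translations and time reversal, for fixed $x,t$ we have

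$$Z(x,t)\overset{\rm law}=\int dy\,\mathcal Z(y,t)\,e^{h_0(x+y)}.\tag{8}$$

This is a DP with one fixed end and a weight on the free end. Replacing $b_j$ by $b_j+\theta_jx$, it suffices to prove (6) at $x=0$.

### 2.2 The semi-discrete polymer

Let $B_1,\dots,B_N$ be independent standard Brownian motions. For $\alpha\in\mathbb R^N$ and $f\ge0$ define

$$\mathsf Z_\alpha(s)=\int_{0=s_0<s_1<\dots<s_N=s}e^{\sum_i[B_i(s_i)-B_i(s_{i-1})-\alpha_i(s_i-s_{i-1})]}\prod_{i<N}ds_i,\qquad L_\alpha[f]=\mathbb E\,e^{-\int_0^\infty f\mathsf Z_\alpha\,ds}.\tag{9}$$

A scalar added to a vector is added to each component. Thus $\mathsf Z_{\alpha+c}(s)=e^{-cs}\mathsf Z_\alpha(s)$.

Let $f(s)=\max_je^{\theta_js+b_j}$ have kinks $0<T_1\le\dots\le T_k$. We shall prove

$$L_\alpha[f]=\mathcal G[W^\alpha_0,\dots,W^\alpha_k],\qquad W_j^\alpha(p)=(2e^{b_j})^{2p}\prod_{i=1}^N\frac{\Gamma(\alpha_i-\theta_j-p)}{\Gamma(\alpha_i-\theta_j+p)}\tag{10}$$

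under the conditions

$$N\varepsilon\ge4,\qquad\alpha_i>\theta_k+k+2,\qquad\alpha_i-\theta_0\in\mathbb A:=\{\lambda>0:{\rm dist}(\lambda,\tfrac12\mathbb Z)\ge\tfrac15\}.\tag{11}$$

These conditions are enough for the continuum limit. We assume $N\varepsilon\ge4$ from now on. We call $\lambda\in\mathbb A^N$ *generic* if $\lambda_i\pm\lambda_l\notin\frac12\mathbb Z$ for all $i\ne l$.

## 3 The quantum Toda chain

### 3.1 Known results

Let $\mathcal V(\mathbf x)=\sum_{i<N}e^{x_{i+1}-x_i}$. For $0<\lambda_1<\dots<\lambda_N$, let $Y$ be a Brownian motion in $\mathbb R^N$ with drift $-\lambda$, started at $\mathbf x$. Put

$$\Xi_\lambda(\mathbf x;u)=\prod_{i<l}\Gamma(\lambda_l-\lambda_i)\;e^{-\lambda\cdot\mathbf x}\;\mathbb E\exp\Big(-\int_0^\infty[\mathcal V(Y(s))+ue^{Y_1(s)}]\,ds\Big),\tag{12}$$

$$\mathsf n(\lambda;u)=(2u)^{-\sum_i\lambda_i}\prod_{i\le l}\Gamma(\lambda_i+\lambda_l).\tag{13}$$

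We use three known facts.

**(i) Whittaker functions** (Baudoin and O'Connell [13], Sections 2 and 4, normalized as in [14]). We have $\Xi_\lambda(\mathbf x;0)=\phi_{-\lambda}(\mathbf x)$, where $\phi_\nu$ is the class-one Whittaker function of type A. It is symmetric in $\nu$ and satisfies $\phi_{\nu+c}=e^{c\sum x_i}\phi_\nu$. The function $\Psi_\lambda(\mathbf x)=\mathsf n(\lambda;1)\,\Xi_\lambda(\mathbf x;1)$ is the class-one Whittaker function of type $B_N$, with simple roots $-e_1$ and $e_i-e_{i+1}$. It extends to an entire function of $\lambda$, invariant under permutations and sign changes.

**(ii) Pieri rule** (van Diejen and Emsiz [14], Theorem 3, for the minuscule weight of $B_N$). For $S\subset\{1,\dots,N\}$, let $\eta_i=-1$ if $i\in S$ and $\eta_i=1$ otherwise. Then

$$e^{-\frac12\sum x_i}\,\Psi_\lambda(\mathbf x)=2^{N/2}\sum_SP_S(\lambda)\,\Psi_{\lambda+\eta/2}(\mathbf x),\qquad P_S(\lambda)=\prod_{i\le l}\frac1{\eta_i\lambda_i+\eta_l\lambda_l}.\tag{14}$$

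**(iii) Markov structure** (O'Connell [12], Theorem 3.1). The process $\ln\mathsf Z_\alpha(s)$, $s>0$, is the first coordinate of a diffusion $X(s)\in\mathbb R^N$. Its generator is the Doob transform of $\frac12\Delta-\mathcal V$ by the eigenfunction $\phi_{-\alpha}$, of eigenvalue $|\alpha|^2/2$. By part (3) of that theorem and Girsanov's formula, the law of $X$ on $(0,T]$ has density $e^{-|\alpha|^2T/2}\phi_{-\alpha}(X(T))/\phi_0(X(T))$ with respect to its law for $\alpha=0$.

### 3.2 Removing a kink

Write $\mathbb E^\alpha_{\mathbf x}$ for the diffusion in (iii) started at $\mathbf x$. For distinct positive $\lambda_i$,

$$\phi_{-\lambda}(\mathbf x)\,\mathbb E^\lambda_{\mathbf x}\,e^{-u\int_0^\infty e^{X_1}ds}=\frac{\Psi_\lambda(\mathbf x+\ln u)}{\mathsf n(\lambda;u)}.\tag{15}$$

To see this, order the $\lambda_i$ by symmetry and stop the integral at time $M$. The Doob transform and Girsanov's formula turn the left side into

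$$e^{-\lambda\cdot\mathbf x}\,\mathbb E\Big[e^{-\int_0^M(\mathcal V(Y)+ue^{Y_1})ds}\;e^{\lambda\cdot Y(M)}\phi_{-\lambda}(Y(M))\Big].$$

By (12) with $u=0$, the product of the last two factors is bounded and tends to $\prod_{i<l}\Gamma(\lambda_l-\lambda_i)$. The limit $M\to\infty$ is therefore $\Xi_\lambda(\mathbf x;u)=u^{\sum\lambda_i}\,\Xi_\lambda(\mathbf x+\ln u;1)$, which is (15).

Now let $f\ge0$ be bounded and equal to a constant $u$ on $[T,\infty)$, with $T>0$. Define the positive measure

$$\Theta(d\mathbf x)=\phi_0(\mathbf x)^{-1}\,\mathbb E_{\alpha=0}\big[e^{-\int_0^Tfe^{X_1}ds};\,X(T)\in d\mathbf x\big].$$

The Markov property at time $T$ and (15) give

$$L_\mu[f]=\frac{e^{-|\mu|^2T/2}}{\mathsf n(\mu;u)}\int\Theta(d\mathbf x)\,\Psi_\mu(\mathbf x+\ln u).$$

Next add a kink at $T$ and take $\alpha=\lambda+\frac12$, with $\lambda$ generic. We have $\phi_{-\alpha}=e^{-\frac12\sum x_i}\phi_{-\lambda}$, so under $\mathbb E_{\mathbf x}^\alpha$ the process $X(s)+s/2$ is the diffusion with parameter $\lambda$. Hence

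$$L_{\lambda+1/2}\big[f\,e^{(s-T)_+/2}\big]=\frac{e^{-|\lambda+1/2|^2T/2}}{\mathsf n(\lambda;u)}\int\Theta(d\mathbf x)\,e^{-\frac12\sum x_i}\,\Psi_\lambda(\mathbf x+\ln u).$$

We apply (14) at the point $\mathbf x+\ln u$ and use the invariance of $\Psi$ under sign changes. With the notation

$$\lambda^S_i=|\lambda_i+\tfrac12\eta_i|,\qquad\ell_S=\sum_{i\in S}\lambda_i,\qquad c_S(\lambda;u)=(2u)^{N/2}P_S(\lambda)\frac{\mathsf n(\lambda^S;u)}{\mathsf n(\lambda;u)},\tag{16}$$

the result is

$$L_{\lambda+1/2}\big[f\,e^{(s-T)_+/2}\big]=\sum_Sc_S(\lambda;u)\,e^{-T\ell_S}\,L_{\lambda^S}[f].\tag{17}$$

If all $\lambda_i>\frac12$, then $\lambda^S$ is obtained from $\alpha$ by lowering the components in $S$ by one, and

$$c_S=\prod_{i\in S}\frac{-2u}{2\lambda_i(2\lambda_i-1)}\prod_{i\in S,\;l\notin S}\frac1{\lambda_l-\lambda_i}\prod_{\substack{i<l\\ i,l\in S}}\frac{-1}{(\lambda_i+\lambda_l)(\lambda_i+\lambda_l-1)}.\tag{18}$$

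## 4 The gas

### 4.1 Convergence

Appendix A proves two bounds. For any species and any points on $\mathcal L_\varepsilon$,

$$\prod_{a=1}^n|\Gamma(-2p_a)|\prod_{a<b}|C_{|j_a-j_b|/2}(p_a,p_b)|\le(2/\varepsilon)^n.\tag{19}$$

For $A>\varepsilon$ and $p=\varepsilon+iy$,

$$\Big|\frac{\Gamma(A-p)}{\Gamma(A+p)}\Big|\le\frac{\Gamma(A-\varepsilon)}{\Gamma(A+\varepsilon)}\Big(1+\frac{y^2}{(A+\varepsilon)^2}\Big)^{-\varepsilon}.\tag{20}$$

By (19), the series (5) is dominated by that of $\exp(\frac1{\pi\varepsilon}\sum_j\|W_j\|_{L^1})$. Thus $\mathcal G$ is an entire function of weights in $L^1$. By (20), the weights in (10) decay as $|y|^{-2N\varepsilon}$.

### 4.2 A reflection identity

In this subsection there is one species, and a superscript on $\mathcal G$ indicates the line of integration. Let $0<\varepsilon_1<\varepsilon_2\le\frac1{32}$. Suppose a weight $V$ has Gaussian decay between the two lines, and is analytic there except for one simple pole $\zeta$. Moving the variables one by one gives

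$$\mathcal G^{\varepsilon_1}[V]=\mathcal G^{\varepsilon_2}[V]-\Gamma(-2\zeta)\,({\rm Res}_\zeta V)\;\mathcal G^{\varepsilon_2}[V\,C_0(\zeta,\cdot)].\tag{21}$$

At most one variable takes the residue, because $C_0(\zeta,\zeta)=0$.

Introduce

$$\rho_z(p)=\frac{z+p}{z-p},\qquad\tau_z(p)=\frac{\sin\pi(z-p)}{\sin\pi(z+p)},\qquad\text{so that}\qquad\rho_z\,C_0(z,\cdot)=\tau_z,\quad\tau_z\,C_0(-z,\cdot)=\rho_z.\tag{22}$$

Now let $V$ be analytic in $|{\rm Re}\,p|<\frac18$, with $V(p)V(-p)=1$ and $V(0)=1$. Assume Gaussian decay in closed substrips of $0<{\rm Re}\,p<\frac18$. Define

$$R(z)=\mathcal G[V\rho_z]\quad({\rm Re}\,z>0),\qquad Q(z)=\mathcal G[V\tau_z]\quad(-\tfrac12<{\rm Re}\,z<0),$$

where in both cases the line of integration lies to the left of $|{\rm Re}\,z|$.

The same sums on the fixed line $\mathcal L_\varepsilon$ define functions $R^\circ$ and $Q^\circ$, analytic in $|{\rm Re}\,z|<\varepsilon$. We have ${\rm Res}_z\rho_z=-2z$ and ${\rm Res}_{-z}\tau_z=\sin(2\pi z)/\pi$. Therefore (21) and (22) give

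$$R=R^\circ-\Gamma(1-2z)V(z)\,Q^\circ,\qquad Q=Q^\circ-\frac{V(-z)}{\Gamma(1-2z)}\,R^\circ.\tag{23}$$

These formulas continue $R$ and $Q$ analytically across the imaginary axis. Comparing them, we find

$$R(z)=-\Gamma(1-2z)\,V(z)\,Q(z),\qquad R(0)=0.\tag{24}$$

The second equality holds because $\rho_0=\tau_0=-1$.

### 4.3 Removing a species

Let $G(z)$ be the exponential of a real polynomial of degree at most two, times finitely many factors $\Gamma(a\pm z)^{\pm1}$ with complex $a$. Put

$$G_0(p)=\frac{G(p)}{G(-p)},\qquad G_1(p)=\frac{G(\frac12+p)}{G(\frac12-p)},\qquad\chi(z)=\frac{G(z+1)}{G(z)}.$$

We assume:

- (a) $G$ has no zero or pole in $-\frac14\le{\rm Re}\,z\le\frac54$.
- (b) $G_0$ and $G_1$ are integrable on $\mathcal L_\varepsilon$.
- (c) $\chi$ is $e^{-Tz}$, with $T\ge0$, times a rational function bounded at infinity. Its poles $\beta_i$ in the right half-plane are real and simple.

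We now show that, with $S$ running over subsets of these poles,

$$\mathcal G[G_0,G_1]=\sum_S\;\prod_{i\in S}\frac{{\rm Res}_{\beta_i}\chi}{2\beta_i(2\beta_i+1)}\prod_{\substack{i<l\\ i,l\in S}}\frac{(\beta_i-\beta_l)^2}{(\beta_i+\beta_l)(\beta_i+\beta_l+1)}\;\mathcal G\Big[G_0\prod_{i\in S}\rho_{\beta_i}\Big].\tag{25}$$

First replace $G$ by $Ge^{\delta z^3}$ with $\delta>0$, which provides Gaussian decay. Consider the part of $\mathcal G[G_0,G_1]$ with exactly $n$ particles of species 1, at positions $z_a+\frac12$. From (4),

$$C_{1/2}(p,z+\tfrac12)=\tau_z(p),\qquad C_0(z+\tfrac12,z'+\tfrac12)=\frac{z-z'}{z+z'+1}\,\tau_{z'}(z).$$

Define

$$\omega_+(z)=-\frac{\chi(z)}{2z(2z+1)},\qquad\omega_-(z)=\Gamma(-1-2z)\,G_1(z+\tfrac12)=-\Gamma(1-2z)\,G_0(z)\,\omega_+(z).$$

For $0\le m\le n$ let

$$\begin{aligned}I_m={}&\prod_{a<b}\frac{z_a-z_b}{z_a+z_b+1}\prod_{a<b\le m}\frac{z_a-z_b}{z_a+z_b}\prod_{m<a<b}\tau_{z_b}(z_a)\\&\times\prod_{a\le m}\omega_+(z_a)\prod_{b>m}\omega_-(z_b)\;\mathcal G\Big[G_0\prod_{a\le m}\rho_{z_a}\prod_{b>m}\tau_{z_b}\Big].\end{aligned}\tag{26}$$

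We integrate $I_m$ over ${\rm Re}\,z_a=\frac18$ for $a\le m$ and ${\rm Re}\,z_b=\varepsilon-\frac12$ for $b>m$, with measure $\frac1{n!}\prod\frac{dz}{2\pi i}$. The part of $\mathcal G[G_0,G_1]$ under study is the integral of $I_0$.

Fix all variables except $z_m$. Then $I_{m-1}$ is analytic in $\varepsilon-\frac12\le{\rm Re}\,z_m<0$, and $I_m$ is analytic in $0<{\rm Re}\,z_m\le\frac18$. Apply (24) with

$$V=G_0\prod_{a<m}\rho_{z_a}\prod_{b>m}\tau_{z_b}.$$

The factor $-\Gamma(1-2z_m)V(z_m)$ has three effects. It changes $\omega_+(z_m)$ into $\omega_-(z_m)$, it cancels the factors $\frac{z_a-z_m}{z_a+z_m}$, and it creates the factors $\tau_{z_b}(z_m)$. So $I_m$ and $I_{m-1}$ are continuations of one another. The pole of $\omega_+$ at $z_m=0$ is cancelled by $R(0)=0$.

We can therefore move $z_m$ from one line to the other, and all the $I_m$ have the same integral. For $m=n$ it is

$$\frac1{n!}\int\prod_a\frac{dz_a}{2\pi i}\,\omega_+(z_a)\prod_{a<b}\frac{(z_a-z_b)^2}{(z_a+z_b)(z_a+z_b+1)}\;\mathcal G\Big[G_0\prod_a\rho_{z_a}\Big].\tag{27}$$

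We bend the contours to $\frac18+e^{\pm i\pi/3}\mathbb R_+$, let $\delta\to0$, and close them to the right. Appendix B justifies these moves and the preceding ones. The only poles are the $\beta_i$, and the factor $(z_a-z_b)^2$ forces distinct variables to take distinct poles. Summing over $n$ gives (25).

## 5 Solution of the semi-discrete model

### 5.1 A recursion for the flat boundary condition

For $\lambda\in\mathbb A^N$ we compare

$$\Phi_\lambda(u)=L_\lambda[u]\qquad\text{and}\qquad\tilde\Phi_\lambda(u)=\mathcal G\Big[(2u)^{2p}\prod_i\frac{\Gamma(\lambda_i-p)}{\Gamma(\lambda_i+p)}\Big].$$

We show that for generic $\lambda$ both families satisfy

$$u\partial_uF_\lambda(u)=2\sum_{S\ne\emptyset}\ell_S\,c_S(\lambda;u)\,F_{\lambda^S}(u).\tag{28}$$

*The polymer.* For $f\equiv u$, the left side of (17) is

$$\mathbb E\exp\Big(-u\int_0^\infty e^{-\min(s,T)/2}\,\mathsf Z_\lambda(s)\,ds\Big).$$

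The $T$ derivative of the random variable inside is bounded by $\frac12$. Hence the derivative of the expectation at $T=0^+$ is $-\frac12u\partial_u\Phi_\lambda$. Differentiating the right side of (17) gives (28).

*The gas, for all $\lambda_i>3$.* Take

$$G(z)=(2u)^ze^{-Tz^2/2}\prod_i\Gamma(\lambda_i+\tfrac12-z),\qquad\chi(z)=\frac{2u\,e^{-T(z+1/2)}}{\prod_i(\lambda_i-\frac12-z)}.\tag{29}$$

For $T\ge0$, (25) applies with $\beta_i=\lambda_i-\frac12$. Its coefficients are exactly $c_Se^{-T\ell_S}$, with $c_S$ given by (18). Multiplication by $\rho_{\beta_i}$ lowers the parameter $\lambda_i+\frac12$ in $G_0$ by one.

For $T\le0$ we apply (25) to $1/G(\frac12-z)$ instead. This exchanges $G_0$ and $G_1$. The new function $\chi$ is $2ue^{Tz}/\prod_i(\lambda_i+z)$, which has no pole on the right, so only $S=\emptyset$ contributes. Thus

$$\mathcal G[G_0,G_1]=\begin{cases}\sum_Sc_S\,e^{-T\ell_S}\,\tilde\Phi_{\lambda^S}(u),&T\ge0,\\[2pt] \tilde\Phi_\lambda(ue^{-T/2}),&T\le0.\end{cases}\tag{30}$$

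The left side is continuously differentiable in $T$, since $pG_1(p)$ is integrable. Equating the two derivatives at $T=0$ gives (28).

*The gas, for all generic $\lambda$.* We show that $\mathsf n\tilde\Phi$ extends to an even entire function of each $\lambda_i$, the others being fixed in $\mathbb A$. Write $\beta=\lambda_i$ and display only this argument.

On the line $\mathcal L_{\varepsilon/2}$ the series defines $\tilde\Phi(\beta)$ analytically for ${\rm Re}\,\beta>\varepsilon/2$. On $\mathcal L_\varepsilon$ it defines a function $\Phi^\circ(\beta)$, analytic for $|{\rm Re}\,\beta|<\varepsilon$. In the overlap we use (21), after inserting a factor $e^{\delta p^3}$ which is then removed by continuity in $L^1$. The pole is at $p=\beta$, and by (3)

$$\frac{\Gamma(\beta-p)}{\Gamma(\beta+p)}\,C_0(\beta,p)=\frac{\Gamma(-\beta-p)}{\Gamma(-\beta+p)}.$$

The coefficient of the residue term is

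$$\frac{\Gamma(-2\beta)}{\Gamma(2\beta)}(2u)^{2\beta}\prod_{l\ne i}\frac{\Gamma(\lambda_l-\beta)}{\Gamma(\lambda_l+\beta)}=\frac{\mathsf n(-\beta)}{\mathsf n(\beta)}.$$

Therefore

$$\mathsf n(\beta)\tilde\Phi(\beta)=\mathsf n(\beta)\Phi^\circ(\beta)+\mathsf n(-\beta)\Phi^\circ(-\beta).\tag{31}$$

The right side is even, so its possible simple pole at $\beta=0$ is absent. This gives the even entire extension.

Now multiply (28) by $\mathsf n(\lambda;u)$. Its right side becomes $2(2u)^{N/2}\sum_S\ell_SP_S(\lambda)\,(\mathsf n\tilde\Phi)_{\lambda^S}$. By evenness, the absolute value in any one component of $\lambda^S$ can be dropped. Both sides are then meromorphic in that component for real part larger than $\varepsilon$. Continuing in $\lambda_1$, then in $\lambda_2$, and so on, removes the restrictions $\lambda_i>3$.

### 5.2 Uniqueness

Fix a generic $\lambda$. Let $\Lambda$ be the set of positive vectors $\mu$ with $\mu_i\in\pm\lambda_i+\frac12\mathbb Z$. Its elements are generic, and it is stable under $\mu\mapsto\mu^S$. Appendix C shows that for every $u_0$ there is a constant $C$ such that

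$$|\ell_S\,c_S(\mu;u)|\le Cu^{2/5}\qquad(\mu\in\Lambda,\ S\ne\emptyset,\ 0<u\le u_0).\tag{32}$$

By (20), each Gamma ratio in the weight of $\tilde\Phi_\mu$ is $O((1+|y|)^{-2\varepsilon})$, uniformly for $\mu_i\ge\frac15$. So the weight has $L^1$ norm $O(u^{2\varepsilon})$, uniformly on $\Lambda$. Since also $0\le\Phi_\mu\le1$, the function

$$E(u)=\sup_{\mu\in\Lambda}|\Phi_\mu(u)-\tilde\Phi_\mu(u)|$$

is bounded on $(0,u_0]$. Both $\Phi_\mu$ and $\tilde\Phi_\mu$ tend to 1 as $u\to0$. Integrating (28) gives

$$E(u)\le C'\int_0^uv^{-3/5}E(v)\,dv.$$

Gronwall's lemma gives $E=0$. This proves (10) for $k=0$ and generic $\alpha-\theta_0$.

### 5.3 Any number of kinks

We use induction on $k$, with $\alpha-\theta_0$ generic. Subtracting $\theta_{k-1}$ from all slopes and from $\alpha$ changes neither side of (10). So we take $\theta_{k-1}=0$, and set $u=e^{b_{k-1}}$, $T=T_k$ and $\lambda=\alpha-\frac12$.

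Let $f^-$ be the boundary weight without its last piece. Since $T_{k-1}\le T$, it equals $u$ on $[T,\infty)$, and $f=f^-e^{(s-T)_+/2}$. By (17),

$$L_\alpha[f]=\sum_Sc_Se^{-T\ell_S}L_{\lambda^S}[f^-].$$

In the gas, fix the particles $(p_a,j_a)$ with $j_a\le k-2$. By (3), the sum over the last two species is $\mathcal G[G_0,G_1]$, where $G$ is the function in (29) multiplied by

$$\prod_a\frac{\Gamma(z-\theta_{j_a}+p_a)}{\Gamma(z-\theta_{j_a}-p_a)}.\tag{33}$$

The zeros and poles of (33) have real part at most $-\frac12+\varepsilon$. Its contributions to $G_0$ and $G_1$ are bounded on $\mathcal L_\varepsilon$ by Stirling's formula. Hence (a), (b) and (c) hold.

The residue of $\chi$ at $\beta_i=\alpha_i-1$ acquires the factor

$$\prod_a\frac{\beta_i-\theta_{j_a}+p_a}{\beta_i-\theta_{j_a}-p_a}.$$

This is precisely the factor which lowers $\alpha_i$ by one in the weights $W^\alpha_{j_a}(p_a)$ of the fixed particles. We now sum over these particles, which (19) allows, and obtain

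$$\mathcal G[W_0^\alpha,\dots,W_k^\alpha]=\sum_Sc_Se^{-T\ell_S}\,\mathcal G[W_0^{\lambda^S},\dots,W_{k-1}^{\lambda^S}].$$

The two recursions are the same. Each $\lambda^S$ satisfies (11) and the genericity condition with $k-1$ in place of $k$, so the induction closes. Both sides of (10) are continuous in $\alpha$, which removes the genericity assumption.

## 6 The continuum limit

### 6.1 Derivation of the main formula

Let $\Omega=\sqrt{N/t}$ and take all $\alpha_i=\Omega+\frac12$. Nica [15] proved that, as $N\to\infty$,

$$\mathcal Z_N(y):=\Omega^N\,\mathsf Z_\alpha(N/\Omega+y)\ \longrightarrow\ \mathcal Z(y,t)$$

in the sense of finite-dimensional distributions in $y$. Appendix D deduces that $\int\mathcal Z_Ne^{h_0}$ converges in law to $\int\mathcal Ze^{h_0}$. Thus $L_\alpha[f]\to g(u)$ for

$$f(s)=u\,\Omega^Ne^{h_0(s-N/\Omega)}.$$

For large $N$ the kinks of $f$ are at positive times. The increments of $\Omega$ tend to zero as $N$ grows, so (11) holds along an infinite subsequence. The weights in (10) are then

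$$\big(2u\,\Omega^Ne^{b_j-\theta_jN/\Omega}\big)^{2p}\Big[\frac{\Gamma(\Omega+\frac12-\theta_j-p)}{\Gamma(\Omega+\frac12-\theta_j+p)}\Big]^N.$$

For fixed $z$, Stirling's expansion gives

$$\ln\frac{\Gamma(\Omega+\frac12-z)}{\Gamma(\Omega+\frac12)}=-z\ln\Omega+\frac{z^2}{2\Omega}+\frac1{\Omega^2}\Big(\frac{z^3}6-\frac z{24}\Big)+O(\Omega^{-3}).$$

Since $N=t\Omega^2$, the weights converge pointwise to $e^{tp^3/3+2r_jp}$. By (20), for large $N$ they are bounded by

$$C\Big(1+\frac{y^2}{4\Omega^2}\Big)^{-N\varepsilon}\le\frac C{1+t\varepsilon y^2/4}.$$

They therefore converge in $L^1$. Continuity of $\mathcal G$ completes the proof of (6).

### 6.2 Two checks

The following checks are not used in the proof.

*Flat case.* For $h_0=0$ and $u=e^{t/24-t^{1/3}\varsigma/2}$, the term $n=1$ of (6) is

$$\frac12\int dy\,{\rm Ai}(y+\varsigma)\big(e^{-2e^{t^{1/3}y/2}}-1\big).$$

This is the one-string contribution found in [5].

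*First moment.* Let $e_j=e^{\theta_jx+b_j}$, and let $\mathcal P_t$ be the heat semigroup. When the contours are moved to the right, terms of order $u$ come from two kinds of poles. A single particle at $p=\frac12$ contributes $-u\mathcal P_te_j$. Two particles of adjacent species with $p+q=\frac12$ contribute

$$u\,\mathcal P_t\int_{\mathcal L_\varepsilon}\frac{dp}{2\pi i}\,\frac{e_{j-1}^{2p}\,e_j^{1-2p}}{p(1-2p)}=u\,\mathcal P_t\min(e_{j-1},e_j).$$

The sequence $e_j$ is unimodal in $j$, so $\sum_je_j-\sum_j\min(e_{j-1},e_j)=e^{h_0}$. We recover $\mathbb EZ=\mathcal P_te^{h_0}$ for all $k$, $x$ and $t$.

## 7 The generating function as a Fredholm Pfaffian

Let $k\le2$. If species 2 is present, move its line to $\mathcal L_{\varepsilon/2}$. This crosses no pole and leaves each term of (6) unchanged. For particles $\mathbf p=(p,j)$ and $\mathbf q=(q,l)$ define the antisymmetric kernels

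$$A(\mathbf p,\mathbf q)=\begin{cases}(-1)^j\,\dfrac{p-q}{p+q},&j=l,\\[6pt](-1)^l,&|j-l|=1,\\[4pt]\dfrac{p+q}{p-q},&|j-l|=2,\end{cases}\qquad B(\mathbf p,\mathbf q)=\frac{\sin\pi(p-q+\frac{j-l}2)}{\sin\pi(p+q+\frac{j+l}2)}.\tag{34}$$

By (4), $C_{|j-l|/2}=AB$ in every case.

Schur's identity states that

$$\prod_{a<b}\frac{X_a-X_b}{X_a+X_b}={\rm pf}\Big(\frac{X_a-X_b}{X_a+X_b}\Big),$$

where for odd size the matrix is bordered antisymmetrically by a column of ones. It applies to $B$ with $X=\tan\pi(p+j/2)$. It applies to $A$ with $X=\delta p,\ 1/p,\ -\delta p$ for $j=0,1,2$, in the limit $\delta\to0$. So the interaction in (5) is ${\rm pf}A\;{\rm pf}B$.

We merge the two Pfaffians as in [5]. Consider the $2n\times2n$ antisymmetric matrix with diagonal blocks $A$ and $B$ and upper off-diagonal block filled with ones. That block has rank one, so it is used zero times in the Pfaffian for even $n$ and once for odd $n$. In both cases the Pfaffian is ${\rm pf}A\;{\rm pf}B$. Reordering the indices particle by particle costs a sign $(-1)^{n(n-1)/2}$, which is compensated by $B\to-B$. Hence

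$$g(u)={\rm Pf}[\mathbf J+\mathbf K]:=\sum_{n\ge0}\frac1{n!}\int{\rm pf}\big[\mathbf K(\mathbf p_a,\mathbf p_b)\big]_{a,b=1}^n\prod_adm(\mathbf p_a),\qquad\mathbf K=\begin{pmatrix}A&1\\-1&-B\end{pmatrix}.\tag{35}$$

Here the integral includes the sum over species, and

$$dm(p,j)=\Gamma(-2p)\,e^{tp^3/3+2r_jp}\,\frac{dp}{2\pi i}.$$

Formula (35) holds for all $x$ and $t$. Up to tilts and translations, it covers the flat profile, the wedge $|x|/4$, and the truncated wedges $\max(|x|/2,b)$ for every $b\ge0$.

## 8 Large time limit

### 8.1 Products of GOE distributions

Let $H_j=b_j+\theta_jx+t\theta_j^2/2-t/24$. Fix $k$, and let $x$ and the $b_j$ depend on $t$ in such a way that

$$H_j=H-\tfrac12t^{1/3}(d_j+o(1))$$

for some $H=H(t)$ and constants $d_j$. For $k=1$ this places the observation point at the shock. For larger $k$ it describes the collision of $k$ shocks. Choose $2u=e^{-H-t^{1/3}\varsigma/2}$ and put $\varsigma_j=\varsigma+d_j$.

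In (6) take $\varepsilon=t^{-1/3}$ and $p=t^{-1/3}\zeta$. The factor $2/\varepsilon$ in (19) is compensated by the Jacobian, so the whole series is dominated uniformly in $t$. In the limit,

$$\Gamma(-2p)\,dp\to-\frac{d\zeta}{2\zeta},\qquad C_0\to\Big(\frac{\zeta-\zeta'}{\zeta+\zeta'}\Big)^2,\qquad C_\sigma\to1\quad(\sigma>0).$$

The species decouple. By Cauchy's determinant, species $j$ contributes

$$\sum_n\frac{(-1)^n}{n!}\int\prod_a\frac{d\zeta_a}{2\pi i}\,e^{\zeta_a^3/3-\varsigma_j\zeta_a}\det\Big[\frac1{\zeta_a+\zeta_b}\Big]={\rm Det}\big[I-{\rm Ai}(v+v'+\varsigma_j)\big]_{L^2(\mathbb R_+)}.$$

Here we used $1/(\zeta+\zeta')=\int_0^\infty e^{-v(\zeta+\zeta')}dv$. The determinant is $F_1(\varsigma_j)$, by the formula of Ferrari and Spohn [19].

As a function of $-\ln u$, $g$ is the distribution function of $h$ plus an independent Gumbel variable. The latter is negligible on the scale $t^{1/3}$. We conclude that

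$$\lim_{t\to\infty}{\rm Prob}\big(h(x,t)\le H+\tfrac12t^{1/3}\varsigma\big)=\prod_{j=0}^kF_1(\varsigma_j).\tag{36}$$

Equation (7) is the case $k=1$.

### 8.2 Coupling between the pieces

Let $g_j=\mathcal G[W_j]$ be the generating function for the single straight profile $\theta_jx+b_j$. The product $\prod_jg_j$ is the series (5) with the interaction between different species omitted. Write this interaction as $e^\Sigma$, where $\Sigma$ is a sum of terms $\ln C_\sigma$.

By (A.1), $|\ln C_\sigma(p,q)|\le C|p||q|$ on $\mathcal L_\varepsilon$, and $\ln C_\sigma\sim4\psi'(\sigma)pq$ for small $p,q$, where $\psi=\Gamma'/\Gamma$. Moreover $|e^\Sigma-1|\le|\Sigma|\max(1,|e^\Sigma|)$, and (19) holds both with and without the factor $e^\Sigma$. Dominated convergence therefore applies to $t^{2/3}(g-\prod_jg_j)$. Inserting $\sum_a\zeta_a$ for species $j$ amounts to applying $-\partial/\partial\varsigma_j$. We obtain

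$$\lim_{t\to\infty}t^{2/3}\Big(g-\prod_jg_j\Big)=4\sum_{j<l}\psi'\Big(\frac{l-j}2\Big)F_1'(\varsigma_j)F_1'(\varsigma_l)\prod_{i\ne j,l}F_1(\varsigma_i).\tag{37}$$

For a single shock the right side is $2\pi^2F_1'(\varsigma_0)F_1'(\varsigma_1)$.

## 9 Conclusions

We have obtained the one-point law of the KPZ equation, at all positions and times, for every convex piecewise linear profile with finitely many slope jumps in $\frac12\mathbb N$. Each slope contributes one copy of the flat solution, and the copies interact through the pair factor (3). For up to three slopes the result is a Fredholm Pfaffian.

The quantization of the jumps is essential to our method. A trace of it is visible in [5], where the overlap of the wedge with an $m$-string contains the factor $\Gamma(1-4w)/\Gamma(1-m-4w)$. Continued to $w=-k/4$, this factor vanishes for all $m>k$. Other slope jumps, and the concave wedges $w>0$ considered in [5], are not covered here. We also do not know whether (6) is a Fredholm Pfaffian for $k\ge3$.

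## Appendix A. The bounds (19) and (20)

For $B>0$,

$${\rm Re}\,\psi(B+iy)-\psi(B)=\sum_{m\ge0}\frac{y^2}{(B+m)((B+m)^2+y^2)}\ge\frac12\ln\Big(1+\frac{y^2}{B^2}\Big).$$

Integrating over $B\in[A-\varepsilon,A+\varepsilon]$ gives (20).

For (19) we follow Onsager's electrostatic argument [20]. We bound the logarithm of the interaction by a negative semidefinite kernel with finite diagonal. Malmstén's integral for $\ln\Gamma$ gives, for $\sigma\ge\frac12$ and $p,q\in\mathcal L_\varepsilon$,

$$\ln C_\sigma(p,q)=4\int_0^\infty\frac{dv}v\,\frac{e^{-\sigma v}}{1-e^{-v}}\,\sinh pv\,\sinh qv.\tag{A.1}$$

Write $p_a=\varepsilon+iy_a$. For different species let $U_{ab}=\ln|C_{|j_a-j_b|/2}(p_a,p_b)|$. For equal species, including $a=b$, let

$$U_{ab}=\ln|C_1(p_a,p_b)|+\ln\frac{\varepsilon^2+(y_a-y_b)^2}{4\varepsilon^2+(y_a+y_b)^2}.$$

Since $C_0=C_1\,(p-q)^2/(p+q)^2$, every pair factor has modulus at most $e^{U_{ab}}$. The last logarithm equals

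$$2\int_0^\infty\frac{dv}v\big[e^{-2\varepsilon v}\cos(y_a+y_b)v-e^{-\varepsilon v}\cos(y_a-y_b)v\big].$$

Combining this with (A.1),

$$U_{ab}=-\int_0^\infty\frac{dv}v\Big[M^c_{j_aj_b}\cos y_av\cos y_bv+M^s_{j_aj_b}\sin y_av\sin y_bv\Big].$$

With $\kappa=e^{-v/2}$ and $D_{jl}=\kappa^{|j-l|}/(1-\kappa^2)-\delta_{jl}$, the two matrices are

$$M^c=2(e^{-\varepsilon v}-e^{-2\varepsilon v})I-4\sinh^2(\varepsilon v)\,D,\qquad M^s=2(e^{-\varepsilon v}+e^{-2\varepsilon v})I+4\cosh^2(\varepsilon v)\,D.$$

*Positivity of $M^c$.* The entries of $D$ lie between 0 and $1/(2\sinh\frac v2)\le2e^{-v/4}/v$. Hence

$$4\sinh^2(\varepsilon v)\|D\|\le8(k+1)\varepsilon^2v\,e^{2\varepsilon v-v/4}\le2\varepsilon v\,e^{-2\varepsilon v}\le2(e^{-\varepsilon v}-e^{-2\varepsilon v}).$$

*Positivity of $M^s$.* The matrix $D+I$ is Toeplitz, with symbol $|1-\kappa e^{i\varphi}|^{-2}\ge(1+\kappa)^{-2}$. So, as quadratic forms,

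$$-D\le\min(\tfrac34,2\kappa)\le(\tfrac34)^{3/4}(2\kappa)^{1/4}\le e^{-v/8}.$$

For $\varepsilon\le\frac1{32}$ this gives $M^s\ge4e^{-2\varepsilon v}-4e^{2\varepsilon v-v/8}\ge0$.

It follows that $\sum_{a,b}U_{ab}\le0$, that is, $\sum_{a<b}U_{ab}\le-\frac12\sum_aU_{aa}$. Finally,

$$|\Gamma(-2p_a)|\,e^{-U_{aa}/2}=\frac1\varepsilon\Big|\frac{\Gamma(1-2p_a)}{\Gamma(1+2p_a)}\Big|^{1/2}\le\frac1\varepsilon\Big(\frac{\Gamma(1-2\varepsilon)}{\Gamma(1+2\varepsilon)}\Big)^{1/2}\le\frac2\varepsilon,$$

where we used (20). This proves (19).

## Appendix B. The contour moves of Section 4.3

Fix $n$ and $\delta>0$. By Stirling's formula, the unregularized ratios $G_0$, $G_1$ and $\chi$ grow at most exponentially in vertical strips. After regularization, $G_0$ has Gaussian decay for ${\rm Re}\,p>0$, $\omega_-$ has Gaussian decay for ${\rm Re}\,z>-\frac12$, and $\omega_+$ has Gaussian decay in every vertical strip.

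As long as their poles stay at a positive distance from the $p$ line,

$$|\rho_z(p)|\le C(1+|p|),\qquad|\tau_z(p)|\le Ce^{2\pi|{\rm Im}\,p|},$$

uniformly in ${\rm Im}\,z$. The factors $\mathcal G[\cdots]$ are then bounded, by (19).

For $|{\rm Re}\,z_m|\ge\varepsilon/2$ we use the line $\mathcal L_{\varepsilon/4}$. For $|{\rm Re}\,z_m|\le\varepsilon/2$ we use (23) in the form

$$\omega_+R=\omega_+R^\circ+\omega_-\,(V/G_0)\,Q^\circ.$$

The remaining pair factors in (26) grow at most exponentially. The integrand therefore has Gaussian decay at infinity throughout the strip, which justifies moving $z_m$.

Next consider the sector $\mathcal S=\{\frac18+re^{i\varphi}:r\ge0,\ |\varphi|\le\pi/3\}$. Between the line ${\rm Re}\,z=\frac18$ and $\partial\mathcal S$ there is no pole, and $e^{3\delta z^2}$ has Gaussian decay. So the contours in (27) can be bent to $\partial\mathcal S$.

For $z,z'\in\mathcal S$ and $p\in\mathcal L_\varepsilon$, both $\rho_z(p)$ and the pair factor in (27) are uniformly bounded. The regulator $e^{\delta(3z^2+3z+1)}$ is bounded on $\partial\mathcal S$, uniformly for $\delta\le1$, and so are the regulators of $G_0$ and $G_1$ on $\mathcal L_\varepsilon$. By (c), the unregularized $\omega_+$ is $O(|z|^{-2})$ at infinity in $\mathcal S$. Together with (b), these bounds allow the limit $\delta\to0$ on both sides by dominated convergence. They also show that the closing arcs do not contribute.

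## Appendix C. The bound (32)

From (13) and (16),

$$c_S(\mu;u)=(2u)^{\sum_{i\in S}\min(1,2\mu_i)}\prod_{i\le l}d_{il},\qquad d_{il}=\frac{\Gamma(\mu_i^S+\mu_l^S)}{(\eta_i\mu_i+\eta_l\mu_l)\,\Gamma(\mu_i+\mu_l)}.$$

For $S\ne\emptyset$ the exponent of $2u$ lies in $[\frac25,N]$. Call $i$ *reflected* if $i\in S$ and $\mu_i<\frac12$.

If neither $i$ nor $l$ is reflected, $|d_{il}|$ is one of

$$1,\qquad\frac1{|\mu_i-\mu_l|},\qquad\frac1{(\mu_i+\mu_l)(\mu_i^S+\mu_l^S)}.$$

These are bounded on $\Lambda$, by genericity and because all components are at least $\frac15$.

If $i$ is reflected, $\mu_i$ takes at most two values. As $\mu_l\to\infty$, the Gamma ratio is $O(\mu_l)$ and the remaining denominator is of order $\mu_l$. So $d_{il}$ is again bounded.

Finally, $\mu_id_{ii}$ is bounded for $i\in S$, which absorbs the factor $\ell_S$. This proves (32).

## Appendix D. Convergence of the integrated partition sum

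Extend $\mathcal Z_N(y)$ by zero for $y\le-N/\Omega$. Its mean is the centred Gamma density of shape $N$ and rate $\Omega$, which has variance $t$. This density converges to the heat kernel, together with all its exponential moments. Hence $\mathbb E\int\mathcal Z_Ne^{h_0}\to\mathbb E\int\mathcal Ze^{h_0}$.

For fixed $M$, the variables $\int_{-M}^M\min(\mathcal Z_N,M)\,e^{h_0}dy$ are uniformly bounded. Their moments converge, by Fubini's theorem and the convergence of finite-dimensional distributions. So they converge in law to the same expression with $\mathcal Z$.

The remainder is nonnegative. Its mean converges to the mean of the corresponding remainder for $\mathcal Z$, which tends to zero as $M\to\infty$. This gives the convergence in law used in Section 6.1.

## References

[1] M. Kardar, G. Parisi and Y.-C. Zhang, Phys. Rev. Lett. 56 (1986) 889.

[2] G. Amir, I. Corwin and J. Quastel, Comm. Pure Appl. Math. 64 (2011) 466; T. Sasamoto and H. Spohn, Phys. Rev. Lett. 104 (2010) 230602; P. Calabrese, P. Le Doussal and A. Rosso, EPL 90 (2010) 20002; V. Dotsenko, EPL 90 (2010) 20003.

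[3] T. Imamura and T. Sasamoto, Phys. Rev. Lett. 108 (2012) 190603; A. Borodin, I. Corwin, P. L. Ferrari and B. Vető, Math. Phys. Anal. Geom. 18 (2015) 20.

[4] P. Calabrese and P. Le Doussal, Phys. Rev. Lett. 106 (2011) 250603, arXiv:1104.1993.

[5] P. Le Doussal and P. Calabrese, J. Stat. Mech. (2012) P06001, arXiv:1204.2607.

[6] J. Ortmann, J. Quastel and D. Remenik, Ann. Appl. Probab. 26 (2016) 507; Comm. Pure Appl. Math. 70 (2017) 3.

[7] P. Le Doussal, arXiv:1401.1081 and arXiv:1701.02305.

[8] K. Matetski, J. Quastel and D. Remenik, Acta Math. 227 (2021) 115; J. Quastel and S. Sarkar, J. Amer. Math. Soc. 36 (2023) 251; B. Virág, arXiv:2008.07241.

[9] P. L. Ferrari and P. Nejjar, arXiv:1306.3336 and arXiv:1910.14083.

[10] A. Dunlap and E. Sorensen, arXiv:2406.06502.

[11] N. O'Connell and M. Yor, Stochastic Process. Appl. 96 (2001) 285.

[12] N. O'Connell, Ann. Probab. 40 (2012) 437, arXiv:0910.0069.

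[13] F. Baudoin and N. O'Connell, Ann. Inst. H. Poincaré Probab. Statist. 47 (2011) 1096, arXiv:0809.2506.

[14] J. F. van Diejen and E. Emsiz, Adv. Math. 285 (2015) 1225, arXiv:1411.0463.

[15] M. Nica, Electron. J. Probab. 26 (2021), arXiv:1609.00298, Section 1.2.

[16] E. Bisi and N. Zygouras, Trans. Amer. Math. Soc. 371 (2019) 8339; W. FitzGerald and J. Warren, Probab. Theory Related Fields 178 (2020) 121.

[17] A. Krajenbrink and P. Le Doussal, arXiv:1905.05718; T. Imamura, M. Mucciconi and T. Sasamoto, arXiv:2204.08420.

[18] V.-L. Nguyen and N. Zygouras, Int. Math. Res. Not. (2017) 4732.

[19] P. L. Ferrari and H. Spohn, J. Phys. A 38 (2005) L557.

[20] L. Onsager, J. Phys. Chem. 43 (1939) 189.
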